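# Stable strongly nonlinear traveling waves in binary fluids: a proof from the untruncated field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability of strongly nonlinear traveling waves in binary fluid convection has been inferred from experiments, simulations, Galerkin models and formal expansions. We prove it for the full two-dimensional field equations with no-slip, impermeable plates, when the Lewis number $L$ and the negative separation ratio $\psi$ are small and proportional. We construct slow waves with closed streamlines and concentration plateaus, and show that they obey two algebraic equations that need no concentration modes as input. For $L/|\psi|$ below an explicit threshold, these waves are exponentially stable where their frequency decreases with the Rayleigh number. Above the threshold they are unstable.

## I. INTRODUCTION

A binary liquid with $\psi<0$ that is heated from below often convects in the form of traveling waves (TWs). The Soret effect builds up a concentration gradient, the flow mixes it, and the remaining contrast between neighboring rolls makes the pattern drift. The observed waves are strongly nonlinear. Their flow is faster than their phase velocity, streamlines close in the comoving frame, and the concentration forms plateaus separated by boundary layers.

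Hollinger and Lücke [1] reproduced the stable TW branch with a Galerkin model whose six concentration modes were extracted from numerical solutions. Hollinger, Lücke and Müller [2] replaced these by analytic modes. Simulations [3] and many-mode computations [4] mapped out the branch. The closest theory is that of Bensimon, Pumir and Shraiman [5]. They expanded in $\psi$, obtained the TW branch, and calculated its transition to stationary overturning convection (SOC), which was then measured [6]. None of these approaches bounds the neglected terms. To our knowledge, no strongly nonlinear TW of the field equations has been proved to be stable.

We give such a proof, controlling all modes and the whole spectrum. It yields a sharp threshold for $L/|\psi|$ and a square-root law between Rayleigh number and frequency. We claim no novelty for the limiting location of the transition, which is the subject of Ref. [5]. We also use several known ideas: homogenization along streamlines [7], the cube-root thickness of no-slip boundary layers [8], Heinze's estimate of the streamwise derivative [9,10], and the escape functions of positive commutator arguments.

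Section II describes the system and states the result. Section III decomposes the concentration field and estimates its linear response. Section IV constructs the waves and determines their stability.

## II. SYSTEM

In the units of Ref. [1], with $\mathbf u=(u,w)$ and $\nabla\cdot\mathbf u=0$,

$$
\begin{aligned}
\partial_t\mathbf u+\mathbf u\cdot\nabla\mathbf u&=-\nabla p+\sigma\{R(T-T_0+C-C_0)\mathbf e_z+\nabla^2\mathbf u\},\\
\partial_tT+\mathbf u\cdot\nabla T&=\nabla^2T,\\
\partial_tC+\mathbf u\cdot\nabla C&=L\nabla^2(C-\psi T).
\end{aligned}\tag{2.1}
$$

At $z=\pm\frac12$ we impose $\mathbf u=0$, $T=T_0\mp\frac12$ and $\partial_z(C-\psi T)=0$. All fields have lateral period $2\pi/k$, and the mean of $C$ is $C_0$. We write $\theta=T-T_0+z$. Brackets $\langle\cdot\rangle$ denote the cell average, $\|\cdot\|$ is the $L^2$ norm, and $[f]=\langle\partial_zf\rangle$ is the mean difference between the plates.

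The neutral mode of the pure fluid solves

$$(\partial_z^2-k^2)^2W=R_0k^2\Theta,\qquad(\partial_z^2-k^2)\Theta=-W,\qquad W=W'=\Theta=0\ \text{ at }z=\pm\tfrac12 .$$

The lowest eigenvalue $R_0(k)$ is simple and has positive, even eigenfunctions [11]. We set $W(0)=1$ and $r=R/R_0(k)$. We assume that $R_0(k)<R_0(mk)$ for all integers $m\ge2$. This holds for $k=\pi$, where $R_0\approx1708$ and the harmonics exceed the stress-free bound $125\pi^4/4$.

We need the following shape property:

$$W'<0\ \text{ on }(0,\tfrac12),\qquad W''(0)<0<W''(\tfrac12).\tag{2.2}$$

To prove it, let $f\not\equiv0$ be smooth, even, nonnegative and nonincreasing on $[0,\frac12]$. Solve $(\partial_z^2-k^2)\Theta=-f$ and $(\partial_z^2-k^2)^2\tilde W=\Theta$ with the above boundary conditions. The maximum principle gives $\Theta>0$, and then $\Theta'<0$ on $(0,\frac12]$. The function $E=(\partial_z^2-k^2)\tilde W$ is a strict subsolution orthogonal to $\cosh kz$, so $\tilde W''(\frac12)=E(\frac12)>0$.

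The derivative $E'$ is a strict supersolution with $E'(0)=0$. Hence, for some $z_1\in[0,\frac12]$, it is positive on $(0,z_1)$ and nonpositive on $(z_1,\frac12)$. Integrating $(\partial_z^2-k^2)\tilde W'=E'$ backwards from $\frac12$ gives $\tilde W'<0$ on $[z_1,\frac12)$, so $z_1>0$. On $(0,z_1)$ the maximum principle gives $\tilde W'<0$ and $\tilde W''(0)<0$. The normalized iterates of $f\mapsto\tilde W$ converge to $W$, and one more step gives (2.2).

For $U=(\mathbf u,\theta)$, with $\mathbb P$ the projection on solenoidal fields, define

$$
\begin{gathered}
(U,U')=\frac{\langle\mathbf u\cdot\mathbf u'\rangle}{\sigma R_0}+\langle\theta\theta'\rangle,\qquad
\mathcal AU=\big(\sigma\mathbb P(\nabla^2\mathbf u+R_0\theta\mathbf e_z),\ \nabla^2\theta+w\big),\\
\mathcal Ff=(\sigma R_0\mathbb Pf\mathbf e_z,0),\qquad
\mathcal B(U,U')=(\mathbb P\,\mathbf u\cdot\nabla\mathbf u',\ \mathbf u\cdot\nabla\theta').
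\end{gathered}
$$

The operator $\mathcal A$ is self-adjoint and nonpositive. Its kernel is spanned by $e_1$, with $(w,\theta)=(W,\Theta)\cos kx$, and by $e_2$, with $\sin kx$ in place of $\cos kx$. The streamfunction of $e_1$ is $\phi=k^{-1}W\sin kx$. Let $Z\perp\ker\mathcal A$ solve $\mathcal AZ=\mathcal B(e_1,e_1)$. All our coefficients are positive numbers determined by the pure fluid:

$$
\begin{gathered}
\tau=(e_1,e_1),\qquad n=\tfrac12\int W\Theta\,dz,\qquad g=-(\mathcal AZ,Z),\qquad\bar W=\int W\,dz,\\
a_*=\frac1{k\sqrt\tau},\qquad\Lambda_*=g\,a_*^4,\qquad
B=\frac8{3\bar W}\sqrt{\frac{W''(1/2)}{2k^3}}\int_0^{\pi/2}\!\sqrt{\sin X}\,dX .
\end{gathered}
$$

**Theorem.** *Fix $\sigma>0$, $k$ as above, $\Lambda>0$ with $\Lambda\ne\Lambda_*$, and exponents $\frac5{12}<\kappa_1<\kappa_2<\frac49$. Put*

$$\psi=-\epsilon^2,\qquad L=\Lambda\epsilon^2,\qquad\ell=\Lambda\epsilon,\qquad r=1+\epsilon^2\mu .$$

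*For every sufficiently small $\epsilon$, Eqs. (2.1) have an analytic family of TWs with phase velocity $\epsilon v$, $\ell^{\kappa_2}\le v\le\ell^{\kappa_1}$, with the following properties.*

*(a) The vertical velocity in the comoving frame is $\epsilon aW\cos kx+O(\epsilon^2)$, where*

$$k^2\tau a^2=1-B\sqrt{v/a}+o(\sqrt v),\qquad n\mu=ga^2+\frac\Lambda{a^2}+o(\sqrt v).\tag{2.3}$$

*In $L^2$, the concentration is*

$$C-C_0=|\psi|v\Big\{\frac{\pi}{2ka_*\bar W}\operatorname{sgn}\phi+o(1)\Big\}.$$

*(b) If $\Lambda<\Lambda_*$, every wave with $dr/dv<0$ is stable, and every wave with $dr/dv>0$ is linearly unstable. A stable wave exists for all but finitely many $r$ between the values at the two ends of the family.*

*(c) If $\Lambda>\Lambda_*$, every wave of the family is linearly unstable.*

Stable means that all solutions with the same period and mean concentration that start near the wave in $H^1$ stay near its translates and converge exponentially to one of them. No symmetry is imposed on the perturbations. The waves are strongly nonlinear in the sense of Ref. [1], since the ratio $a/v$ of flow velocity to phase velocity diverges. So do the Péclet numbers $a/\ell$ and $v/\ell$.

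From now on $U$ is measured in units of $\epsilon$, time in units of $1/\epsilon$, and $C$ denotes $(C-C_0)/|\psi|$. In the comoving frame, (2.1) becomes

$$
\begin{aligned}
\epsilon(\partial_t-v\partial_x)U+\epsilon\mathcal B(U,U)&=\mathcal AU+\epsilon^2\mu\mathcal F\theta+\epsilon r\mathcal FC,\\
(\partial_t-v\partial_x+\mathbf u\cdot\nabla)C&=\ell\nabla^2(C+\epsilon\theta),
\end{aligned}\tag{2.4}
$$

with $\partial_z(C+\epsilon\theta)=1$ on the plates.

The letter $K$ denotes constants independent of $\epsilon$ and $v$. Below, the relations $X\lesssim Y$ and $X=O(Y)$ allow a factor that grows more slowly than every negative power of $\ell$. Note that $\epsilon\asymp\ell$ and $\ell^{4/9}\ll v\ll\ell^{5/12}$.

## III. SYMMETRIES AND CONCENTRATION FIELD

Call a field *odd* if $f(x+\pi/k,-z)=-f(x,z)$. Odd fields have zero mean, so $\|f\|_{H^1}\le K\|\nabla f\|$. We seek waves with odd $w$, $\theta$ and $C$.

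In this section we prescribe such a flow, $U=ae_1+\epsilon U_2$, with $|a-a_*|\le a_*/2$ and $\|U_2\|_{H^2}\le K$. Let $\Psi$ be the streamfunction of $U_2$, and put

$$\Phi=a\phi+vz,\qquad J(f,q)=f_xq_z-f_zq_x,\qquad D=J(\Phi,\cdot),\qquad\mathcal L=D+\epsilon J(\Psi,\cdot)-\ell\nabla^2 .$$

If $H$ is constant on each plate, two integrations by parts give

$$\langle J(H,f)\,Q(\Phi)\rangle=-\langle HQ'(\Phi)\,Df\rangle .\tag{3.1}$$

Next, let $(\lambda+D-\ell\nabla^2)f=F$ and $\omega=\operatorname{Im}\lambda$. Suppose that $\partial_zf=0$ on the plates, or that $\lambda=0$ and $\partial_zf$ is constant there. Multiply by the conjugate of $(i\omega+D)f$ and take real parts. The term with $\operatorname{Re}\lambda$ and the boundary terms vanish, and diffusion contributes at most $K\ell\|\nabla f\|^2$. This gives Heinze's estimate

$$\|(i\omega+D)f\|\le\|F\|+K\ell^{1/2}\|\nabla f\| .\tag{3.2}$$

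### A. Decomposition

Let $[-h_m,h_m]$ be the range of $\Phi$, and fix a small $h_1>0$.

- A *low* level $\Phi=h$, $|h|\le2h_1$, meets the strip $|z|\le\frac38$ in an upflow arc and a downflow arc. On both, $|\Phi_x|$ is bounded below.
- By (2.2), a *high* level, $|h|\ge h_1$, is a single closed orbit of bounded period. It surrounds a nondegenerate extremum and stays away from the plates.

Let $\chi(h)$ be a smooth even cutoff, equal to 1 for $|h|\le h_1$ and to 0 for $|h|\ge2h_1$. We write $|\cdot|_2$ for the norm of $L^2(dh)$.

Define even functions $\mathcal T$ and $\Gamma$ by $\langle Q(\Phi)\rangle=\int Q\mathcal T\,dh$ and $\Gamma(h)=-\langle\mathbf 1_{\Phi>h}\nabla^2\Phi\rangle$. The divergence theorem gives

$$\langle Q(\Phi)|\nabla\Phi|^2\rangle=\int Q\,(\Gamma+v\mathbf 1_{|h|<v/2})\,dh,\qquad\langle Q(\Phi)\nabla^2\Phi\rangle=\int Q\Gamma'\,dh .\tag{3.3}$$

Hence $\Gamma\asymp h_m-|h|$ and $|\Gamma'|\le K\mathcal T$. A horizontal line meets a level at most twice, so

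$$\langle|Q(\Phi)\Phi_x|\rangle\le K\int|Q|\,dh .\tag{3.4}$$

We claim that $|\mathcal T|_2\lesssim1$. Only the neighborhoods of the plates matter. Put $y=\frac12-z$ and $h'=h-v/2$. The time that a low level spends in $y\le\frac14$ is

$$2\int\{a^2W^2-k^2(h'+vy)^2\}^{-1/2}dy,$$

taken over the set where the radicand is positive.

- For $|h'|\ge Kv^2$, the radicand has one zero $y_*\asymp|h'|^{1/2}$ and exceeds $y^2(y^2-y_*^2)/K$ beyond it. The time is at most $K|h'|^{-1/2}$.
- For $|h'|\le Kv^2$, the part $y\ge K'v$ contributes at most $K/v$. In the rest, put $y=vY$. Then $(\Phi-v/2)/v^2$ is $C^3$-close to $\mathrm{const}\cdot Y^2\sin kx-Y$, whose only critical point is a nondegenerate saddle. The time is at most $Kv^{-1}\{1+|\ln(|h-h_s|/v^2)|\}$, where $h_s$ is the saddle level.

Squaring and integrating over $h$ proves the claim.

Now put $d=\frac12-|z|$, $\delta=\ell^{1/3}$ and $\rho=d+\delta$, and define

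$$\|f\|_*=\ell^{1/2}\|\nabla f\|+\|\rho^{1/2}f\|,\qquad\|F\|_{-*}=\sup_\xi\frac{|\langle F\xi\rangle|}{\|\xi\|_*},$$

$$\mathcal N(f)=\ell^{1/2}\|\nabla f\|+\|Df\|+\|Df\|_{-*}.$$

We use the elementary bounds

$$\|f\|_{L^2(\rm plates)}\le K\delta^{-1}\|f\|_*,\qquad\|\rho^{-1/2}f\|\lesssim\|f\|_{H^1},\qquad\|F\|_{-*}\le\|\rho^{-1/2}F\|.$$

Near the upper plate, take the escape function $\eta=-\beta(y)\cos kx$ with $\beta=\ln(1+y/\delta)$. For $y\le\frac14$ we have $W\asymp y^2$ and $W_y\asymp y$, so

$$D\eta=aW\beta_y\cos^2kx+aW_y\beta\sin^2kx-kv\beta\sin kx\ \ge\ \frac{y^2}{K\rho}-Kv|\ln\ell| .$$

The last term is $o(\rho)$. Poincaré's inequality across $y<2\delta$ allows us to replace the weight $y^2/\rho$ by $\rho$, at the price $K\ell\|\nabla q\|^2$. Integrating $|q|^2D\eta$ by parts therefore gives, for $q\in H^1$ and $\frac18\le y_1\le\frac14$,

$$\frac1K\int_{y<y_1}\!\rho|q|^2\le-2\operatorname{Re}\int_{y<y_1}\!\eta\bar q\,Dq+K|\ln\ell|\int_{y=y_1}\!|q|^2dx+K\ell\|\nabla q\|^2.\tag{3.5}$$

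Since $\ell^{1/2}|\nabla\eta|\lesssim\rho^{1/2}$, multiplication by $\eta$ increases $\|\cdot\|_*$ by a factor $O(1)$. Averaging over $y_1$, and treating the lower plate in the same way, we obtain

$$\|q\|_*\lesssim\ell^{1/2}\|\nabla q\|+\|Dq\|_{-*}+\|q\|_{L^2(|z|<3/8)} .\tag{3.6}$$

**Lemma 1.** *For each odd $f\in H^2$ there is an odd profile $b(h)$ with $\|b\|_{H^1(-2h_1,2h_1)}\lesssim\|\nabla f\|$ and*

$$\|\rho^{1/2}(f-b(\Phi))\|+\|\chi(\Phi)(f-b(\Phi))\|_*+\delta\|f\|_{L^2(\rm plates)}\lesssim\mathcal N(f).$$

*Proof.* On low levels, let $b_\uparrow$ and $b_\downarrow$ be the $z$-averages of $f$ over the two arcs, and let $b$ be their mean. These three functions satisfy the $H^1$ bound. On the other levels, let $b$ be the time average over the orbit.

Poincaré's inequality along streamlines gives $\|f-b(\Phi)\|\lesssim\|Df\|$ on the high levels. It gives the same bound for $f-b_\uparrow(\Phi)$ and $f-b_\downarrow(\Phi)$ on the respective arcs.

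To compare the arcs, put $\Delta=\chi(b_\uparrow-b_\downarrow)$. Test $Df$ with $\zeta(z)(\chi\bar\Delta)(\Phi)$, where $\zeta$ rises linearly from 0 to 1 across $|z|\le\frac38$. The result is a nonzero constant times $|\Delta|_2^2$. Applying (3.6) to $\Delta(\Phi)$, we get

$$|\Delta|_2^2\lesssim\mathcal N(f)\,\|\Delta(\Phi)\|_*\lesssim\mathcal N(f)\{\mathcal N(f)+|\Delta|_2\}.$$

Thus $|\Delta|_2\lesssim\mathcal N(f)$. Now (3.6) applies to $\chi(\Phi)(f-b(\Phi))$ and gives the first two bounds.

On the plates, $\Phi=\pm v/2$. Because $b$ is odd, $|b(h)|\lesssim v^{1/2}\|\nabla f\|\le\delta^{-1}\mathcal N(f)$ for $|h|\le v/2$. This gives the last bound. ∎

**Lemma 2.** *Let $s\in L^2(dh)$ be odd, and let $P$ be the odd function with $\Gamma P'=\int_h^{h_m}s$. Then, for $f$ and $b$ as in Lemma 1,*

$$\langle\nabla f\cdot\nabla P(\Phi)\rangle=\int bs\,dh+O\big(\mathcal N(f)\,|s|_2\big).$$

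*Proof.* We have $\Gamma P''=-s-\Gamma'P'$. On low levels, $\sup|P'|+|P''|_2\lesssim|s|_2$, because $|\mathcal T|_2\lesssim1$. On high levels, Hardy's inequality gives $|P'|_2+|\Gamma P''|_2\lesssim|s|_2$. Moreover, $|\nabla\Phi|^2\le K\rho$ everywhere, and $|\nabla\Phi|^2\le K\Gamma(\Phi)$ on high levels. With (3.3) it follows that $\|\rho^{-1/2}\nabla^2P(\Phi)\|\lesssim|s|_2$.

By Green's formula, the left side of the claim equals $-\langle f\nabla^2P(\Phi)\rangle+vP'(v/2)[f]$. Lemma 1 allows us to replace $f$ by $b(\Phi)$ in the first term. By (3.3),

$$-\langle b(\Phi)\nabla^2P(\Phi)\rangle=\int bs\,dh-v\int_{|h|<v/2}bP''dh .$$

The two terms proportional to $v$ are $O(v\delta^{-1}\mathcal N(f)|s|_2)$, and $v\ll\delta$. ∎

### B. Steady solution

The steady concentration is the unique odd solution of

$$\langle\xi DC\rangle+\epsilon\langle\xi J(\Psi,C)\rangle+\ell\langle\nabla(C+\epsilon\theta)\cdot\nabla\xi\rangle=\ell[\xi]\qquad\text{for all }\xi\in H^1 .\tag{3.7}$$

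Let $b_0$ be the odd function with $\Gamma b_0'=\mathbf 1_{|h|<v/2}$, and put $C_1=C-b_0(\Phi)$.

**Lemma 3.** *We have*

$$\|\nabla C\|+\|\nabla C_1\|\lesssim\ell^{1/6},\qquad\mathcal N(C)+\|\rho^{1/2}C_1\|\lesssim\ell^{2/3},\qquad\|C\|_{L^2(\rm plates)}\lesssim\ell^{1/3},$$

*and hence $\|C_1\|\lesssim\ell^{1/2}$ and $\|C\|\lesssim v$. Moreover,*

$$a\langle C\phi_x\rangle=-\ell\{1+O(\ell^{1/3})\},\qquad ak^2\langle C\phi\rangle=v\{1-B\sqrt{v/a}+o(\sqrt v)\}.\tag{3.8}$$

*Proof.* Equation (3.7), together with (3.2) for $C+\epsilon\theta$, gives $\mathcal N(C)\lesssim\ell^{1/2}\|\nabla C\|+\ell^{2/3}$. The choice $\xi=C$ and Lemma 1 give

$$\|\nabla C\|^2\le[C]+K\epsilon\|\nabla C\|\lesssim\ell^{1/6}\|\nabla C\|+\ell^{1/3}.$$

This proves the bounds on $\nabla C$, on $\mathcal N(C)$ and on the boundary values. Also $\|\nabla b_0(\Phi)\|\lesssim v^{1/2}$.

Next take $\xi=P(\Phi)$ as in Lemma 2. The first term of (3.7) vanishes, and the second is $O(\ell^{5/3}|s|_2)$ by (3.1). Since $[P(\Phi)]=\int b_0s\,dh$, Lemma 2 yields $|b-b_0|_2\lesssim\ell^{2/3}$. Lemma 1, with (3.6) applied to $(\chi(b-b_0))(\Phi)$, then bounds $\rho^{1/2}C_1$.

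The choice $\xi=z$ gives $\langle Cw\rangle=-\ell(1-[C])$, which implies the first relation in (3.8).

For the second, put $c_0=b_0(v/2)=\int_0^{v/2}dh/\Gamma$. Then $b_0(\Phi)=c_0\operatorname{sgn}\phi$ wherever $|a\phi|>v$. Thus

$$\langle C\phi\rangle=c_0\frac{2\bar W}{\pi k}+O(v^2+\ell^{2/3}),$$

and the error is $o(v^{3/2})$ because $\kappa_2<\frac49$.

Integration over $x$ gives exactly

$$\Gamma(h)=\frac a{\pi k}\int(k^2W-W'')\sqrt{(1-j^2)_+}\,dz,\qquad j=\frac{k(h-vz)}{aW}.$$

Subtract the value for $j=0$, and scale the distance from each plate by $\sqrt v$. Dominated convergence gives, for $|h|<v/2$,

$$\Gamma(h)=\frac{ak\bar W}\pi+\frac{2I}\pi\sqrt{\frac{aW''(1/2)}{2k}}\Big(\sqrt{\tfrac v2-h}+\sqrt{\tfrac v2+h}\Big)+o(\sqrt v),$$

where

$$I=\int_0^\infty\Big\{1-\sqrt{(1-Y^{-4})_+}\Big\}dY=\int_0^{\pi/2}\sqrt{\sin X}\,dX .$$

The sum of the two square roots has mean $\frac43\sqrt v$ on $(0,v/2)$. Inserting this into $c_0$ completes the proof. ∎

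A change of phase velocity forces the concentration through $C_x$. We need this force to be small in the dual norm.

**Lemma 4.** $\|C_x\|_{-*}\lesssim\ell^{1/120}$.

*Proof.* Put $Y=\ell^{19/60}$ and $C_+=(|C|-Y)_+$. On the plates $C_+\le C^2/Y$, so testing (3.7) with $C_+\operatorname{sgn}C$ gives $\|\nabla C_+\|^2\lesssim\ell^{2/3}/Y=\ell^{21/60}$.

By Lemma 3 we can choose $y_1\in[\frac18,\frac14]$ such that $C_1$ and $\partial_xC_1$ have $L^2(dx)$ norms $O(\ell^{2/3})$ and $O(\ell^{1/6})$ on the line $y=y_1$. On this line $|C_1|\lesssim\ell^{5/12}$, and therefore $C_+=0$.

Apply (3.5) to $q=C_+$. Evaluate its first term by (3.7), with $\xi=\eta C_+\operatorname{sgn}C$ in $y<y_1$ and $\xi=0$ elsewhere. This gives

$$\int_{y<y_1}\rho C_+^2\lesssim\ell(\|\nabla C_+\|^2+\epsilon^2),\qquad\text{so}\qquad\int_{y<y_1}C_+^2\lesssim\ell^{61/60}.$$

The same holds at the lower plate.

Let $\chi_1$ be a product of cutoffs in $d/Y$ and in $d|\sin kx|/\ell^{2/5}$. We take it equal to 1 where $d\le Y$ and $d|\sin kx|\ge2\ell^{2/5}$, and equal to 0 where $d\ge2Y$ or $d|\sin kx|\le\ell^{2/5}$. We estimate three parts of $C_x$.

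1. In $d\ge Y$, Lemma 3 gives $\int C_1^2\lesssim\ell^{4/3}/Y=\ell^{61/60}$. The remaining set where $\chi_1\ne1$ has area $O(\ell^{2/5})$, and there $|C_1|\le2Y+C_+$. Hence $\|(1-\chi_1)C_1\|^2\lesssim\ell^{61/60}$, and $\|\partial_x((1-\chi_1)C_1)\|_{-*}\lesssim\ell^{1/120}$.

2. On the support of $\chi_1$ we have $|\Phi_z|\ge\ell^{2/5}/K$, since $v\ll\ell^{2/5}$, and $|\Phi_x|\le KY^2$. Solving $DC=\Phi_x\partial_zC_1-\Phi_z\partial_xC_1$ for $\partial_xC_1$ gives $\|\chi_1\partial_xC_1\|\lesssim\ell^{4/15}$. Also $\|C_1\partial_x\chi_1\|\lesssim\ell^{5/12}$. Hence $\|\rho^{-1/2}\partial_x(\chi_1C_1)\|\lesssim\ell^{1/10}$.

3. Since $|\Phi_x|\le K\rho$, (3.4) gives $\|\rho^{-1/2}\partial_xb_0(\Phi)\|\lesssim v^{1/2}$. ∎

### C. Linear response

Let $\operatorname{Re}\lambda\ge-\lambda_0\ell$, with $\lambda_0>0$ small and fixed, and put $\hat\lambda=\lambda/\ell$. For odd $F$ consider

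$$(\lambda+\mathcal L)c=F,\qquad\partial_zc=0\ \text{ on the plates}.\tag{3.9}$$

There is a unique odd solution, and $N=\|\nabla c\|$ satisfies

$$\ell N^2\le2|\langle F\bar c\rangle| .\tag{3.10}$$

The first estimate excludes resonances with the rotation of the rolls near their edges.

**Lemma 5.** *There is an $h\in[\delta,16\delta]$ such that $m=\max_{|a\phi|=h}|c|$ satisfies*

$$m\lesssim\ell^{1/6}N+\ell^{-1/4}\|F\| .$$

*Moreover, $|[c]|\lesssim m+\ell^{1/12}N$.*

*Proof.* Put $D_0=J(a\phi,\cdot)=D+v\partial_x$. By (3.2), $\|(i\omega+D_0)c\|\lesssim vN+\|F\|$. The orbit $a\phi=h$ of $D_0$ has period

$$t_0(h)=\frac4a\int_{z>0,\ W>j}\frac{dz}{\sqrt{W^2-j^2}},\qquad j=\frac{kh}a .$$

Near the plate, $|W'|/\sqrt W$ is a smooth positive function of $\sqrt W$. Using $W/j$ as integration variable there shows that $t_0\sim\mathrm{const}\cdot h^{-1/2}$ and $|t_0'|\le Kh^{-3/2}$ as $h\to0$.

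Thus $t_0$ covers an interval $[t_1,3t_1]$ on $[\delta,16\delta]$. For every real $\omega$, the inequality $|\cos(\omega t/4)|\ge\frac12$ holds on a fixed fraction of such an interval. By the bound on $t_0'$, it holds at $t=t_0(h)$ for a set of $h$ of measure at least $\delta/K$. The region between the two extreme orbits has area at most $K\delta^{1/2}$. We can therefore choose $h$ in this set with

$$E:=\oint|(i\omega+D_0)c|\,dt\lesssim\delta^{-3/4}(vN+\|F\|).$$

Choose $|z_0|\le\frac14$ with $\|c_x(\cdot,z_0)\|\le KN$. Let $(x_0,z_0)$ be the point of the orbit with $0<x_0\le K\delta$. Half a period later the orbit is at $(\pi/k-x_0,-z_0)$. Since $c$ is odd, its value there is

$$-c(-x_0,z_0)=-c(x_0,z_0)+O(\delta^{1/2}N).$$

Integration along the orbit now gives

$$|1+e^{-i\omega t_0/2}|\,|c(x_0,z_0)|\lesssim\delta^{1/2}N+E .$$

The prefactor is at least 1, and $|c|$ varies by at most $E$ along the orbit. Since $v\le\ell^{5/12}$, the bound on $m$ follows.

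Where $|\sin kx|\ge K\delta$, the curves $|a\phi|=h$ lie within a distance $K(\delta/|\sin kx|)^{1/2}$ of the plates. Vertical integration bounds the contribution of these $x$ to $[c]$ by $K(m+\delta^{1/4}N)$. The other $x$ contribute at most $K\delta^{1/2}N$, by the trace theorem. ∎

The slow response is governed by the streamline-averaged problem

$$-(\Gamma P')'+\hat\lambda\mathcal TP=h\mathcal T,\qquad G(\hat\lambda):=P'(0),\tag{3.11}$$

where $P$ is odd and has finite energy. The function $Q=h-\hat\lambda P$ solves the same equation with right side $-\Gamma'$. Since $|\Gamma'|\le K\mathcal T$, testing with $\bar Q$ gives

$$(1+|\hat\lambda|)^2\int\mathcal T|Q|^2dh+\int\Gamma|Q'|^2dh\le K .$$

Hence $Q$ is bounded on low levels. Also $P$ has the form required in Lemma 2, with $s=Q\mathcal T$ and $|s|_2\lesssim1$, and

$$G=\frac1{\Gamma(0)}\int_0^{h_m}Q\mathcal T\,dh,\qquad|G|\le\frac K{1+|\hat\lambda|}.\tag{3.12}$$

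Test (3.9) with $P(\Phi)$. Lemmas 1 and 2 replace $\langle\nabla c\cdot\nabla P(\Phi)\rangle$ by $\langle cQ(\Phi)\rangle$, and (3.1) bounds the term containing $\Psi$. Since $\hat\lambda P+Q=h$, we obtain

$$\langle c\Phi\rangle=\ell^{-1}\langle FP(\Phi)\rangle+O(\mathcal N(c)).\tag{3.13}$$

Let $c_*$ and $c_\flat$ solve (3.9) with $F=C_x$ and $F=DC$, respectively. Let $\|\cdot\|_{-1}$ be the norm dual to $H^1$.

**Lemma 6.** *Uniformly for $\operatorname{Re}\lambda\ge-\lambda_0\ell$,*

$$\|c_*\|_{-1}+\frac{|[c_*]|}{1+|\hat\lambda|}\lesssim\ell^{-5/12},\qquad a\langle c_*\phi\rangle=G(\hat\lambda)+o(1),$$

$$\|\nabla c_\flat\|\lesssim\ell^{1/12},\qquad|\langle c_\flat\phi\rangle|\lesssim\ell^{1/2}.$$

*For $|\lambda|\le\ell^{1/2}$ we also have $\|\nabla c_*\|\lesssim\ell^{-1/2}$.*

*Proof. Step 1: the weak norm of $c_*$.* Let $\chi_2$ be a smooth function of $|a\phi|/\delta$, equal to 0 below $\frac12$ and to 1 above 1. On its support $\rho\ge\delta^{1/2}/K$, so $\|\chi_2C_1\|\lesssim\ell^{7/12}$. By (3.10), the response to $\partial_x(\chi_2C_1)$ is $O(\ell^{-5/12})$ in $H^1$.

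The remaining force $F=\partial_x(C-\chi_2C_1)$ vanishes where $|a\phi|\ge\delta$, and $\|F\|\lesssim\ell^{1/6}$. Its response $c$ has $N\lesssim v/\ell\le\ell^{-7/12}$. Lemma 5 gives $m\lesssim\ell^{-5/12}$.

Inside the two orbits of that lemma the equation is homogeneous. Testing it there with $\bar c(|c|-m)_+/|c|$ gives

$$\|\nabla(|c|-m)_+\|^2\le\lambda_0\langle|c|(|c|-m)_+\rangle .$$

For small $\lambda_0$, Poincaré's inequality bounds the $L^2$ norm of $c$ inside the orbits by $Km$. The outside has area at most $K\delta^{1/2}$. Since $H^1\subset L^p$ for all finite $p$, it contributes $O(\delta^{1/2}N)$ to the $L^1$ norm.

Thus $\|c_*\|_{L^1}\lesssim\ell^{-5/12}$. Interpolation with the $H^1$ bound gives the same estimate for $\|c_*\|_{-1}$. In particular $v\langle c_*z\rangle\to0$, because $\kappa_1>\frac5{12}$. As $a\phi=\Phi-vz$, it suffices from now on to evaluate $\langle c_*\Phi\rangle$.

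*Step 2: $|\lambda|\ge\ell^{1/2}$.* The bound on $[c_*]$ follows from $\|\nabla c_*\|\lesssim\ell^{-7/12}$. Testing with $\Phi$ and using (3.8) gives

$$\lambda\langle c_*\Phi\rangle=-a\langle C\phi_x\rangle+\ell\langle c_*\nabla^2\Phi\rangle-\ell v[c_*]+\epsilon\langle c_*J(\Psi,\Phi)\rangle=O(\ell^{7/12}).$$

Hence $\langle c_*\Phi\rangle\to0$. By (3.12), $G\to0$ as well.

*Step 3: $|\lambda|\le\ell^{1/2}$.* Equations (3.2), (3.9) and Lemma 4 give $\mathcal N(c_*)\lesssim\ell^{1/2}N+\ell^{1/120}$. In (3.10), split

$$c_*=\chi(\Phi)(c_*-b(\Phi))+(\chi b)(\Phi)+(1-\chi(\Phi))c_* .$$

- The first part contributes $O(\ell^{1/120}\mathcal N(c_*))$, by Lemmas 1 and 4.
- The second contributes $|\langle C_1(\chi b)'(\Phi)\Phi_x\rangle|\lesssim\ell^{2/3}N$, by Lemma 3 and (3.4).
- The third contributes $O(\ell^{2/3}N)$, because $C_x=\partial_xC_1$ and $\rho\ge1/K$ on its support.

It follows that $\mathcal N(c_*)\lesssim\ell^{1/120}$. This bounds $\nabla c_*$ and, by Lemma 1, $[c_*]$.

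It remains to evaluate the force in (3.13). By (3.1) with $H=z$,

$$\langle C_xP(\Phi)\rangle=\langle zP'(\Phi)DC\rangle .$$

Since $DC$ is orthogonal to functions of $\Phi$, we may replace $z$ by $\tilde z=z-z_c(1-\chi(\Phi))\operatorname{sgn}\Phi$, where $z_c$ is the height of the maximum of $\Phi$. On high levels $|\tilde z|\le K|\nabla\Phi|$. The bounds in the proof of Lemma 2 then give $\|\tilde zP'(\Phi)\|_{H^1}\lesssim1$. With this test function, (3.7) yields

$$\ell^{-1}\langle C_xP(\Phi)\rangle=P'(v/2)+O(\ell^{1/6})=G+o(1).$$

*Step 4: $c_\flat$.* Equations (3.7) and (3.10) give $N^2\lesssim\ell^{1/6}N+|[c_\flat]|$. Lemma 5 with $\|F\|\lesssim\ell^{2/3}$ then gives $N\lesssim\ell^{1/12}$. In particular, $v|\langle c_\flat z\rangle|\lesssim\ell^{1/2}$.

The force $DC$ is orthogonal to functions of $\Phi$. For $|\lambda|\ge\ell^{1/2}$, testing with $\Phi$ gives $|\langle c_\flat\Phi\rangle|\lesssim\ell N/|\lambda|\lesssim\ell^{1/2}$. For smaller $\lambda$ we have $\mathcal N(c_\flat)\lesssim\ell^{7/12}$, and (3.13) applies. ∎

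As $v\to0$ and $a\to a_*$, the function $\Gamma$ converges uniformly and $\mathcal T$ converges in $L^1$. By the energy bounds and (3.12), $G$ converges uniformly to the function $G_0$ defined by (3.11) for $\Phi=a_*\phi$.

**Lemma 7.** *In $\operatorname{Re}\hat\lambda\ge0$, the function $1-k^2G_0$ vanishes only at $\hat\lambda=0$. Its derivative there is positive.*

*Proof.* By (3.12), $G_0(0)=\langle(a_*\phi)_+\rangle/\Gamma(0)=1/k^2$.

Let $p(h,t)$ solve $\mathcal Tp_t=(\Gamma p_h)_h$ on $(0,h_m)$, with $p(0,t)=0$ and $p(h,0)=h$. This diffusion preserves positivity and loses mass only at $h=0$. Hence $M(t)=\int p\mathcal T\,dh$ is nonincreasing and tends exponentially to zero. Since $P$ is the Laplace transform of $p$, Eq. (3.12) becomes

$$\Gamma(0)G_0(\hat\lambda)=\int_0^\infty e^{-\hat\lambda t}\{-M'(t)\}\,dt .$$

Thus $k^2G_0$ is the Laplace transform of a probability density. Its modulus is below 1 for $\hat\lambda\ne0$, and its derivative at 0 is negative. ∎

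## IV. REDUCTION TO THE CRITICAL MODES

### A. Mode selection

Only $e_1$ and $e_2$ need to be kept explicitly. Fix the phase by writing $U=ae_1+\epsilon U_2$ with $U_2\perp\ker\mathcal A$. Let $\Pi$ project on the complement of the kernel. With $C$ determined by (3.7), the steady form of (2.4) is

$$
\begin{aligned}
\mathcal AU_2&=\Pi\{\mathcal B(U,U)-\epsilon v\partial_xU_2-\epsilon\mu\mathcal F\theta-r\mathcal FC\},\\
(\mathcal B(U,U),e_1)&=\epsilon\mu(\mathcal F\theta,e_1)+r\langle C\phi_x\rangle,\\
k\tau av+(\mathcal B(U,U),e_2)&=\epsilon\mu(\mathcal F\theta,e_2)+rk\langle C\phi\rangle .
\end{aligned}\tag{4.1}
$$

The field $\mathcal B(e_1,e_1)$ contains only the lateral harmonics 0 and 2, so both projections of $\mathcal B(U,U)$ are $O(\epsilon)$. The third equation therefore reads $\tau av=\langle C\phi\rangle+O(\epsilon)$.

Consider the set of symmetric data

$$|a-a_*|\le a_*/2,\qquad\|U_2\|_{H^2}\le K_1,\qquad|\mu|\le K_2 .$$

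Define a map on it by solving the first equation for the $U_2$ on its left side, the second for the $\mu$ in its leading term $\epsilon\mu na$, and the third, multiplied by $a$, for the leading $a^2$.

By Lemma 3, the new $U_2$ is $a^2Z+O(v)$ and the new $a$ is $a_*+O(\sqrt v)$. The new $\mu$ is bounded in terms of $K_1$. Choosing first $K_1$ and then $K_2$ large, we obtain a continuous map into the interior of the set. It is compact because the new $U_2$ is bounded in $H^3$. Schauder's theorem gives a TW for each $v$.

Antisymmetry of advection gives $(\mathcal B(Z,e_1),e_1)=0$ and $(\mathcal B(e_1,Z),e_1)=g$. Hence every solution in this set has $(\mathcal B(U,U),e_1)=\epsilon\{ga^3+O(v)\}$. Inserting (3.8) into (4.1) gives (2.3).

Finally, $b_0(\Phi)$ differs from $c_0\operatorname{sgn}\phi$ only on an area $O(v^{1/2})$, and $\|C_1\|=o(v)$. This proves the formulas of part (a).

### B. Nonlinear stable TW states

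We consider eigenvalues with $\operatorname{Re}\lambda\ge-\lambda_0\ell$. Perturbations split into those with the symmetry of the wave and those with the opposite symmetry.

In the opposite class, $\mathcal A$ has no kernel. The velocity and temperature perturbation $V$ therefore satisfies $\|V\|_{H^2}\le K\epsilon\|c\|$. The concentration perturbation $c$ has zero mean, and its energy estimate gives

$$\|\nabla c\|\lesssim\frac v\ell\|V\|_{H^2}\lesssim v\|\nabla c\| .$$

Thus this class has no such eigenvalue.

In the symmetric class, subtract a multiple of the translation mode $(U_x,C_x)$ so that the remainder $(V,c)$ has $V\perp e_2$. Write $V=\alpha e_1+\epsilon V_2$ with $V_2\perp\ker\mathcal A$. Let $\vartheta$ be the temperature of $V$, and let $H$ be the streamfunction of $V_2$. With $\nu$ equal to $-\lambda$ times the subtracted multiple,

$$
\begin{aligned}
\epsilon(\lambda-v\partial_x)V+\epsilon\mathcal B(U,V)+\epsilon\mathcal B(V,U)&=\mathcal AV+\epsilon^2\mu\mathcal F\vartheta+\epsilon r\mathcal Fc+\epsilon\nu U_x,\\
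(\lambda+\mathcal L)c&=\nu C_x-\alpha J(\phi,C)-\epsilon J(H,C)+\ell\epsilon\nabla^2\vartheta,
\end{aligned}\tag{4.2}
$$

with $\partial_z(c+\epsilon\vartheta)=0$ on the plates. For $\lambda\ne0$, the nontrivial solutions $(V,c,\nu)$ correspond exactly to eigenfunctions. At $\lambda=0$, their absence means that the translation eigenvalue is algebraically simple.

**Elimination of the noncritical parts.** The resolvent of $\mathcal A$ is uniformly bounded on the complement of the kernel. The projection $\Pi$ of the first equation gives

$$
\begin{aligned}
\|V_2\|_{H^1}&\lesssim|\alpha|+\epsilon|\nu|+\|c\|_{-1},\\
\|V_2-2a\alpha Z\|_{H^1}&\lesssim\epsilon(1+|\lambda|)|\alpha|+\epsilon|\nu|+\|c\|_{-1}.
\end{aligned}\tag{4.3}
$$

Since $aJ(\phi,C)=DC+vC_x$, the second equation gives

$$c=\Big(\nu-\frac{v\alpha}a\Big)c_*-\frac\alpha a\,c_\flat+c_\sharp ,\tag{4.4}$$

where $c_\sharp$ is the response to the last two terms in (4.2). Integrate $J(H,C)$ by parts, and use Hölder's inequality with $C\in L^p$ for $p$ slightly above 2. The energy estimate then gives

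$$\|\nabla c_\sharp\|\lesssim v\|V_2\|_{H^1}+\epsilon|\alpha| .$$

The loop $V_2\to c\to V_2$ thus has gain $O(v)$. It determines $V_2$ and $c$ uniquely from $(\alpha,\nu)$, analytically in $\lambda$. Lemma 6 yields

$$\|c\|_{-1}+\frac{|[c]|}{1+|\hat\lambda|}=O(\ell^{-5/12}|\nu|)+o(|\alpha|).\tag{4.5}$$

**The two critical equations.** Project the first equation of (4.2) on $e_1$ and use (4.3):

$$\tau\lambda\alpha=\epsilon(n\mu-3ga^2)\alpha+r\langle c\phi_x\rangle+\epsilon\,O\big((v+\epsilon|\lambda|)|\alpha|+\epsilon|\nu|+\|c\|_{-1}\big).\tag{4.6}$$

Testing the second equation with $z$ gives $\langle cw\rangle+\langle Cw_V\rangle=\lambda\langle cz\rangle+\ell[c]$, where $w_V$ is the vertical velocity of $V$. By (3.8),

$$\langle c\phi_x\rangle=\frac{\ell\alpha}{a^2}\{1+o(1)\}+\ell\,O\big((1+|\hat\lambda|)\|c\|_{-1}+|[c]|+\epsilon|\nu|\big).$$

The projection on $e_2$ is

$$\tau(a\nu+v\alpha)-r\langle c\phi\rangle=\epsilon\,O(|\alpha|+\|V_2\|_{H^1}).\tag{4.7}$$

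Divide (4.6) by $\epsilon$, and insert (2.3), (4.4), (4.5) and Lemma 6. The eigenvalue problem becomes $\mathcal M(\hat\lambda)(\alpha,\nu)^T=0$, where

$$
\begin{aligned}
\mathcal M_{11}&=\tau\Lambda\hat\lambda+\gamma+o(1+|\hat\lambda|),&\qquad\mathcal M_{12}&=O\big((1+|\hat\lambda|)\ell^{-5/12}\big),\\
\mathcal M_{21}&=O(v),&\mathcal M_{22}&=\tau a_*\{1-k^2G_0(\hat\lambda)\}+o(1),
\end{aligned}
$$

and $\gamma=2(\Lambda_*-\Lambda)/a_*^2$. Because $v\ell^{-5/12}$ tends to zero as a power of $\ell$,

$$\det\mathcal M=\tau a_*(\tau\Lambda\hat\lambda+\gamma)\{1-k^2G_0(\hat\lambda)\}+o(1+|\hat\lambda|),\tag{4.8}$$

uniformly on the whole half-plane $\operatorname{Re}\hat\lambda\ge-\lambda_0$.

**The family and its slope.** We need $\mathcal M_{21}(0)$ more precisely. Take $\lambda=\nu=0$. Lemma 6 gives $\|c\|\lesssim\ell^{-1/12}|\alpha|$. Hence $\|V_2\|_{H^2}\lesssim\ell^{-1/12}|\alpha|$, while $\|V_2\|_{H^1}\lesssim|\alpha|$.

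The force $F=-\epsilon J(H,C)$ then has $\|F\|\lesssim\ell|\alpha|$. Its response has $N\lesssim v|\alpha|$ and $\mathcal N\lesssim\ell^{2/3}|\alpha|$. By (3.1), $\ell^{-1}|\langle FP(\Phi)\rangle|\lesssim\ell^{2/3}|\alpha|$. The response to the term containing $\vartheta$ is $O(\epsilon|\alpha|)$. Equation (3.13) now shows that

$$|\langle c_\sharp\phi\rangle|\lesssim(\ell^{2/3}+v^2)|\alpha|=o(v)|\alpha| .$$

From (4.4), (4.7) and $G_0(0)=\tau a_*^2$ we obtain

$$\mathcal M_{21}(0)=2\tau v\{1+o(1)\}.$$

The linearization of the steady problem is (4.2) at $\lambda=0$, with $\nu$ the variation of $v$ and with an extra force from the variation $\dot\mu$ of $\mu$. The same elimination gives

$$\mathcal M(0)\begin{pmatrix}\alpha\\ \nu\end{pmatrix}=\dot\mu\begin{pmatrix}na+o(1)\\ O(\epsilon)\end{pmatrix}.\tag{4.9}$$

For $\nu=0$, the two rows force $\alpha=\dot\mu=0$. The linearization in $(a,\mu,U_2)$ is thus injective, and it is Fredholm of index zero. The implicit function theorem continues each wave analytically in $v$. The solutions stay in a compact part of the interior of the set in Sec. IV A, so the continuation covers the entire interval.

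Setting $\nu=1$ in (4.9), Cramer's rule gives

$$\det\mathcal M(0)=-2\tau na\,v\,\frac{d\mu}{dv}\,\{1+o(1)\}.\tag{4.10}$$

**Proof of part (b).** Let $\Lambda<\Lambda_*$, so that $\gamma>0$. By Lemma 7 we can decrease $\lambda_0$ until the leading term of (4.8) has only the simple zero $\hat\lambda=0$ in the half-plane.

By Rouché's theorem, $\det\mathcal M$ has exactly one zero in $\operatorname{Re}\hat\lambda>-\lambda_0/2$. This zero is real and tends to 0, and $\det\mathcal M$ is increasing near it. By (4.10), the zero has the sign of $d\mu/dv$.

If $d\mu/dv<0$, all eigenvalues other than the simple translation eigenvalue therefore lie strictly in the left half-plane. In the variables $(\mathbf u,\theta,C+\epsilon\theta)$, system (2.4) is parabolic with triangular principal part and compact resolvent.

We now use the generalized principle of linearized stability [12]. It applies when the equilibria form a smooth manifold tangent to the kernel of the linearization, zero is a semisimple eigenvalue, and the remaining spectrum lies in the open left half-plane. It states that solutions starting nearby stay nearby and converge exponentially to one of the equilibria. Here the manifold is the circle of translates, so the wave is stable.

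By (2.3), $r$ is larger at the slow end of the family than at the fast end. Being analytic, $r(v)$ has finitely many critical values. Every other intermediate value is first attained with $dr/dv<0$. This proves (b).

### C. Unstable TW solutions

If $\Lambda>\Lambda_*$, then $\gamma<0$, and the leading term of (4.8) vanishes at $\hat\lambda=-\gamma/(\tau\Lambda)>0$. Rouché's theorem gives an eigenvalue nearby. In the original time units, the growth rate is

$$2k^2(L-\Lambda_*|\psi|)\{1+o(1)\}.$$

This proves (c) and completes the proof of the theorem. ∎

### D. Dependence on the separation ratio $\psi$

Eliminating $a$ from (2.3) gives

$$r=r_*-\frac{B(\Lambda_*|\psi|-L)}{n\,a_*^{5/2}}\sqrt v\,\{1+o(1)\},\qquad r_*=1+\frac{\Lambda_*|\psi|+L}{n\,a_*^2}.$$

On this part of the branch, the frequency therefore grows like $(r_*-r)^2$. The square root comes from the slow passage of the open streamlines along the no-slip plates.

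For example, the exponent $\frac37$ lies in the admissible range. It gives stable waves with flow velocity of order $|\psi|^{1/2}$ and phase velocity of order $|\psi|^{5/7}$, at a distance of order $|\psi|^{31/28}$ below $r_*$.

The threshold $\Lambda=\Lambda_*$ is reached when $a_*$ minimizes $ga^2+\Lambda/a^2$. For $L=0.01$ and $\sigma=10$, Ref. [4] found numerically that the SOC–TW transition passes the SOC saddle node near $\psi=-0.01$, and that the slowest TWs are unstable for weaker coupling. The theorem establishes such a change of stability in the field equations as $L\to0$, and locates it at

$$\psi=-\frac{k^4\tau^2}{g}\,L .$$

## V. CONCLUSION

The full field equations of a binary mixture with realistic boundary conditions have exponentially stable, strongly nonlinear traveling waves. In the regime treated here, two algebraic equations with pure-fluid coefficients replace the numerically generated modes of Ref. [1], and the neglected terms are controlled. The determinant (4.8) reduces the entire spectral problem to one amplitude mode and one drift mode.

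The result is asymptotic. It concerns a segment of slow waves at small $L$ and $|\psi|$, and two-dimensional perturbations with the period of the wave. We have not quantified how small $|\psi|$ must be. Stability near the TW saddle node, at separation ratios of order one, and against sideband perturbations is not proved here.
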